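\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\bbA{\mathbb A}
\def\kk{\Bbbk}
\def\gg{\mathfrak g}
\def\nn{\mathfrak n}
\def\ff{\mathbf f}
\def\dd{\mathbf d}

\begin{document}

\title{A short construction of double canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Berenstein and Greenstein on the existence and uniqueness of double canonical bases, for every symmetrizable Kac--Moody algebra. After a localization of scalars the dual canonical basis spans the algebra generated by the Chevalley generators, so no commutation formula for the double is needed. One application of Lusztig's Lemma then gives the bases of the Heisenberg and Drinfeld doubles together. A separate induction shows that the multipliers in the construction are cyclotomic, and trivial in finite type.
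\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper gives a short proof of the two Main Theorems of Berenstein and Greenstein \cite{BG}, which produce the double canonical basis of a quantized enveloping algebra. The method can be seen for $\mathfrak{sl}_2$, where
$$
EF=FE+(q^{-1}-q)(K_+-K_-).
$$
In \cite{BG} the product $FE$ is corrected twice: first to $F\circ E=FE-qK_+$, using positive powers of~$q$, and then to $F\bullet E=FE-qK_+-q^{-1}K_-$, using negative ones. We start instead from $EF$ and erase the term containing $K_-$, which leaves $m=FE+(q^{-1}-q)K_+$. Now one correction is enough, since $F\bullet E=m-q^{-1}(K_++K_-)$, and $F\circ E$ is recovered by setting $K_-=0$.

We state the general results in the setting of \cite{BG}. Let $\gg$ be a Kac--Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, symmetrized by positive integers $d_i$. Put $q_i=q^{d_i}$, $\kk=\QQ(q^{\frac12})$, $\bbA=\ZZ[q,q^{-1}]$ and $\Gamma=\bigoplus_{i\in I}\ZZ_{\ge0}\alpha_i$, with the pairing $\alpha_i\cdot\alpha_j=d_ia_{ij}$. The $\kk$-algebra $U_q(\tilde\gg)$ has generators $E_i$, $F_i$ and pairwise commuting, non-invertible generators $K_{\pm i}$. Its relations are
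\begin{equation}\label{eq:rel}
[E_i,F_j]=\delta_{ij}(q_i^{-1}-q_i)(K_{+i}-K_{-i}),\quad
K_{\pm i}E_j=q_i^{\pm a_{ij}}E_jK_{\pm i},\quad
K_{\pm i}F_j=q_i^{\mp a_{ij}}F_jK_{\pm i},
\end{equation}
together with the quantum Serre relations among the $E_i$ and among the $F_i$. It is graded by $\Gamma\oplus\Gamma$, with $\deg F_i=(\alpha_i,0)$, $\deg E_i=(0,\alpha_i)$ and $\deg K_{\pm i}=(\alpha_i,\alpha_i)$.

For $\mu=\sum\mu_i\alpha_i\in\Gamma$ write $K_\pm^\mu=\prod K_{\pm i}^{\mu_i}$. Let $\mathbf K=\{K_-^\mu K_+^\nu\}$ and $\mathbf K_+=\{K_+^\nu\}$, and let $\mathcal K$ and $\mathcal K_+$ be their $\kk$-spans. The quantum Heisenberg algebra $\mathcal H_q^+(\gg)$ is the quotient of $U_q(\tilde\gg)$ by the relations $K_{-i}=0$, $i\in I$. There are the usual triangular decompositions
$$
U_q(\tilde\gg)=\mathcal K\otimes U_q^-\otimes U_q^+,\qquad
\mathcal H_q^+(\gg)=\mathcal K_+\otimes U_q^-\otimes U_q^+,
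$$
where $U_q^-$ and $U_q^+$ are generated by the $F_i$ and by the $E_i$. Hence the projection $\pi:U_q(\tilde\gg)\to\mathcal H_q^+(\gg)$ has a linear section $\iota$, induced by $\mathcal K_+\subset\mathcal K$.

Both algebras carry the anti-involution $\bar\cdot$ which fixes the generators and inverts $q^{\frac12}$. They also carry the twisted action of $\mathcal K$, respectively $\mathcal K_+$, given by
\begin{equation}\label{eq:diamond}
K_-^\mu K_+^\nu\diamond x=q^{\frac12(\mu-\nu)\cdot(\beta_+-\beta_-)}K_-^\mu K_+^\nu x,\qquad \deg x=(\beta_-,\beta_+).
\end{equation}
By \eqref{eq:rel} we have $\overline{K\diamond x}=K\diamond\bar x$ for $K\in\mathbf K$. Let $\mathbf B_{\nn_\pm}$ be the dual canonical bases of $U_q^\pm$ (see \S\ref{subs:dcb}). Their elements are homogeneous and $\bar\cdot$-invariant.

In the statements below $b_\pm,b'_\pm\in\mathbf B_{\nn_\pm}$, and \emph{every sum is restricted to the terms having the degree of $b_-b_+$}. The first statement defines the multipliers of \cite{BG} by recursion on the degree.

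\begin{proposition}\label{prop:d}
For each pair $(b_-,b_+)$ there are monic polynomials $\dd\in\ZZ[q+q^{-1}]$ such that
\begin{equation}\label{eq:d}
\dd\,(b_+b_--b_-b_+)\in\sum_{K\in\mathbf K\setminus\{1\},\ b'_\pm}\bbA\,\dd_{b'_-,b'_+}K\diamond(b'_-b'_+),
\end{equation}
and exactly one of them, denoted by $\dd_{b_-,b_+}$, has the least degree.
\end{proposition}

\begin{maintheorem}[{\cite[Main Theorem 1.3]{BG}}]\label{thm:circ}
For each pair $(b_-,b_+)$, exactly one $\bar\cdot$-invariant element $b_-\circ b_+$ of $\mathcal H_q^+(\gg)$ lies in
$$
\dd_{b_-,b_+}b_-b_++\sum_{K\in\mathbf K_+\setminus\{1\},\ b'_\pm}q\ZZ[q]\,\dd_{b'_-,b'_+}K\diamond(b'_-b'_+).
$$
\end{maintheorem}

\begin{maintheorem}[{\cite[Main Theorem 1.5]{BG}}]\label{thm:bullet}
For each pair $(b_-,b_+)$, exactly one $\bar\cdot$-invariant element $b_-\bullet b_+$ of $U_q(\tilde\gg)$ lies in
$$
\iota(b_-\circ b_+)+\sum_{K\in\mathbf K\setminus\mathbf K_+,\ b'_\pm}q^{-1}\ZZ[q^{-1}]\,K\diamond\iota(b'_-\circ b'_+).
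$$
\end{maintheorem}

We obtain both theorems from a single construction. Set
$$
m_{b_-,b_+}=\dd_{b_-,b_+}\,\iota\pi(b_+b_-).
$$
That is, multiply in the opposite order, expand in the triangular decomposition, and erase all terms containing some $K_{-i}$.

\begin{theorem}\label{thm:one}
For each pair $(b_-,b_+)$, exactly one $\bar\cdot$-invariant element of $U_q(\tilde\gg)$ lies in
$$
m_{b_-,b_+}+\sum_{K\in\mathbf K\setminus\{1\},\ b'_\pm}q^{-1}\ZZ[q^{-1}]\,K\diamond m_{b'_-,b'_+}.
$$
This element is $b_-\bullet b_+$, and its image under $\pi$ is $b_-\circ b_+$.
\end{theorem}

\begin{corollary}\label{cor:bases}
The elements $K\diamond(b_-\circ b_+)$, $K\in\mathbf K_+$, form a basis of $\mathcal H_q^+(\gg)$. The elements $K\diamond(b_-\bullet b_+)$, $K\in\mathbf K$, form a basis of $U_q(\tilde\gg)$.
\end{corollary}

Section~\ref{sec:main} contains the complete proofs of all these statements.

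\begin{remark}
Most of the work in \cite{BG} goes into Proposition~\ref{prop:d}. The product $b_+b_-$ is computed there by a formula involving triple coproducts and the antipode, derived from doubles of bosonized Nichols algebras \cite[Appendix~A]{BG}. Its coefficients are controlled by the integrality of structure constants, by the non-degeneracy of Lusztig's form at every nonzero complex number which is not a root of unity, and by the almost orthonormality of the canonical basis. An equivariant version of Lusztig's Lemma is then applied twice.

Of these ingredients we keep almost orthonormality, applied to a Gram determinant as in \cite[Lemma~3.10]{BG}, and one use of the ordinary Lusztig's Lemma. The point is that $b_+b_-$ need not be computed. Once the Laurent polynomials with extreme coefficients $\pm1$ are inverted, the dual canonical basis has, up to normalization, the same span as the words in the generators. Words can be reordered by \eqref{eq:rel} alone. We then clear denominators as in \cite[Proposition~2.7]{BG}.
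\end{remark}

\begin{remark}
In finite type, the idea of reaching the double canonical basis by one application of Lusztig's Lemma is due to Lu and Pan \cite{LP} and to Chen, Lu, Pan, Ruan and Wang \cite[Theorems B and D]{CLPRW}. The first paper uses Hall algebras in types ADE. The second treats all finite types by realizing $U_q(\tilde\gg)$ as an iHopf algebra. No multipliers occur in that setting. Our elements $m_{b_-,b_+}$ play the role of their standard bases, but are defined directly in $U_q(\tilde\gg)$ and for every~$\gg$. We use no results of these papers.
\end{remark}

Two further properties of the multipliers accompany the Main Theorems in \cite{BG} (see Propositions~3.9 and~3.13 and Theorem~3.11 there). Our proof of the Main Theorems does not need them, but they too have an elementary proof.

\begin{theorem}\label{thm:cyc}
Each $\dd_{b_-,b_+}$ is a power of $q$ times a product of cyclotomic polynomials. If $\gg$ is semisimple, then $\dd_{b_-,b_+}=1$.
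\end{theorem}

We prove both assertions together in Section~\ref{sec:cyc}, without specializing $q$ and without PBW bases.

\section{Multipliers, Lusztig's Lemma and proofs of the Main Theorems}\label{sec:main}

\subsection{Canonical bases and their duals}\label{subs:dcb}
For $\beta=\sum n_i\alpha_i\in\Gamma$ put $\hgt\beta=\sum n_i$, $\eta(\beta)=\sum n_id_i$ and $\gamma(\beta)=\frac12\beta\cdot\beta-\eta(\beta)$. Then $\gamma$ takes integer values, and
\begin{equation}\label{eq:gamma}
\gamma(\alpha_i)=0,\qquad\gamma(\beta+\beta')=\gamma(\beta)+\gamma(\beta')+\beta\cdot\beta'.
\end{equation}
We write $[n]_v=(v^n-v^{-n})/(v-v^{-1})$ and $\theta_i^{(n)}=\theta_i^n/[n]_{q_i}!$.

Let $\ff=\bigoplus_{\beta\in\Gamma}\ff_\beta$ be the $\QQ(q)$-algebra with generators $\theta_i$ of degree $\alpha_i$ and the Serre relations $\sum_{k+l=1-a_{ij}}(-1)^k\theta_i^{(l)}\theta_j\theta_i^{(k)}=0$, $i\ne j$. Denote the degree of a homogeneous $x$ by $|x|$, and let $x\mapsto x^*$ be the linear anti-automorphism fixing the $\theta_i$. There are algebra isomorphisms $\kk\otimes\ff\to U_q^\pm$, $x\mapsto x^\pm$, with
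$$
\theta_i^+=E_i/(q_i-q_i^{-1}),\qquad\theta_i^-=F_i/(q_i-q_i^{-1}).
$$
Give $\ff\otimes\ff$ the product $(x\otimes y)(x'\otimes y')=q^{|y|\cdot|x'|}xx'\otimes yy'$. Let $r:\ff\to\ff\otimes\ff$ be the coassociative algebra homomorphism with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$, written $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with homogeneous factors. By \cite[1.2.3, 33.1.3]{L}, $\ff$ has a non-degenerate symmetric bilinear form for which the $\ff_\beta$ are mutually orthogonal and
\begin{equation}\label{eq:form}
\la1,1\ra=1,\qquad\la\theta_i,\theta_i\ra=(q_i-q_i^{-1})^{-1},\qquad
\la x,yz\ra=\sum\la x_{(1)},y\ra\la x_{(2)},z\ra.
\end{equation}
The form used in \cite{L} equals $q^{\eta(\beta)}\la\cdot,\cdot\ra$ on $\ff_\beta$.

Let $L$ be the $\bbA$-subalgebra of $\ff$ generated by the $\theta_i^{(n)}$, and let $\mathbf B=\bigsqcup\mathbf B_\beta$ be the canonical basis. We use the following standard properties \cite[14.4.3, 14.2.3, 1.2.10]{L}, in which $c,c'\in\mathbf B_\beta$.
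\begin{enumerate}
\item[(B1)] $\mathbf B$ is an $\bbA$-basis of $L$. It is permuted by $*$, and it is fixed pointwise by the ring automorphism which fixes the $\theta_i$ and inverts $q$.
\item[(B2)] $q^{\eta(\beta)}\la c,c'\ra\in\delta_{c,c'}+q^{-1}\ZZ[[q^{-1}]]$.
\item[(B3)] $\overline{\la c,c'\ra}=(-1)^{\hgt\beta}q^{-\gamma(\beta)}\la c^*,c'\ra$.
\end{enumerate}
Let $\{c^\vee\}$ be the basis dual to $\mathbf B$. Its $\bbA$-span is $L^\vee=\{x\in\ff:\la x,L\ra\subset\bbA\}$. In the normalization of \cite{BG}, the dual canonical bases are
\begin{equation}\label{eq:dcb}
\mathbf B_{\nn_\pm}=\{q^{\frac12\gamma(|c|)}(c^\vee)^\pm\,:\,c\in\mathbf B\}.
\end{equation}
The power of $q$ makes these elements $\bar\cdot$-invariant. Indeed, transport $\bar\cdot$ from $U_q^\pm$ to $\kk\otimes\ff$. Then $\bar c=(-1)^{\hgt\beta}c^*$, so (B3) says that $\la\bar x,c'\ra=q^{\gamma(\beta)}\overline{\la x,c'\ra}$ for all $x$ of degree $\beta$.

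\subsection{Existence of the multipliers}\label{subs:mult}
Let $\mathcal S\subset\bbA$ be the set of Laurent polynomials whose highest and lowest coefficients lie in $\{1,-1\}$. It is closed under products, under $\bar\cdot$, and under passing to divisors in $\bbA$. Put $R=\mathcal S^{-1}\bbA$.

\begin{lemma}\label{lem:words}
The $R$-span of $L^\vee$ is the $R$-algebra generated by the $\theta_i$. Consequently,
\begin{equation}\label{eq:reorder}
(L^\vee)^+(L^\vee)^-\subset\sum_{K\in\mathbf K}R\,K\,(L^\vee)^-(L^\vee)^+.
\end{equation}
\end{lemma}

\begin{proof}
Since $q_i^n-q_i^{-n}\in\mathcal S$ for $n>0$, the $R$-algebra generated by the $\theta_i$ is $RL$. By \eqref{eq:form}, the form takes values in $R$ on it. The Gram matrix of $\mathbf B_\beta$ expresses $\mathbf B_\beta$ in the dual basis. So to prove $RL=RL^\vee$ we must show that its determinant $\Delta$ is a unit of~$R$.

Write $\Delta=a/s$ with $a\in\bbA$ and $s\in\mathcal S$. By (B2), the expansion of $\Delta$ in descending powers of $q$ has leading coefficient $1$. Hence the highest coefficient of $a$ is $\pm1$. By (B1) and (B3) we have $\bar a/\bar s\in\pm q^\ZZ\Delta$, so the same is true of $\bar a$. Thus $a\in\mathcal S$.

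It follows that $(RL^\vee)^+$ and $(RL^\vee)^-$ are the $R$-spans of the words in the $E_i$ and of the words in the $F_i$. The relations \eqref{eq:rel} rewrite any word in the generators as an $\bbA$-combination of words $KF_{i_1}\cdots F_{i_k}E_{j_1}\cdots E_{j_l}$ with $K\in\mathbf K$. This gives \eqref{eq:reorder}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d}]
We first claim that
\begin{equation}\label{eq:comm}
b_+b_--b_-b_+\in\sum_{K\ne1,\ b'_\pm}R\,K\diamond(b'_-b'_+).
\end{equation}
The basis elements $K\diamond(b'_-b'_+)$ with $K\ne1$ span the ideal generated by all the $K_{\pm i}$. Modulo this ideal $U_q^+$ commutes with $U_q^-$, so only these elements occur. By \eqref{eq:reorder}, their coefficients lie in $R$ up to the factors introduced by \eqref{eq:diamond} and \eqref{eq:dcb}. If $K=K_-^\mu K_+^\nu$, $\deg b'_-b'_+=(\beta'_-,\beta'_+)$ and $\beta_\pm=\beta'_\pm+\mu+\nu$, then by \eqref{eq:gamma} this factor is $q$ to the power
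$$
\tfrac12\big(\gamma(\beta_-)+\gamma(\beta_+)-\gamma(\beta'_-)-\gamma(\beta'_+)-(\mu-\nu)\cdot(\beta'_+-\beta'_-)\big)
=\gamma(\mu+\nu)+\mu\cdot\beta'_-+\nu\cdot\beta'_+.
$$
This is an integer, which proves \eqref{eq:comm}.

Now argue by induction on the degree, showing also that $\dd_{b_-,b_+}\in\mathcal S$. Divide each coefficient in \eqref{eq:comm} by the corresponding $\dd_{b'_-,b'_+}\in\mathcal S$. This gives finitely many elements of $R$, whose least common denominator $s$ in the factorial ring $\bbA$ lies in $\mathcal S$. Condition \eqref{eq:d} says exactly that $s$ divides $\dd$ in~$\bbA$.

Put $t=q+q^{-1}$. The ideal $\QQ[t]\cap s\,\QQ[q,q^{-1}]$ of $\QQ[t]$ contains $s\bar s$, which up to sign is a monic element of $\ZZ[t]$. Let $\dd$ be the monic generator of this ideal. By Gauss's lemma, $\dd\in\ZZ[t]$ and $s\mid\dd\mid s\bar s$ in $\bbA$. So $\dd$ satisfies \eqref{eq:d} and lies in $\mathcal S$. Every other solution is a multiple of $\dd$ in $\QQ[t]$, so $\dd$ is the only monic solution of least degree.
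\end{proof}

\subsection{Lusztig's Lemma in matrix form}\label{subs:LL}
For $p=(b_-,b_+)$ put $\deg p=\deg b_-b_+$. Consider the matrices $X$ over the commutative ring $\bbA[\mathbf K]$, with rows and columns indexed by such pairs, whose $(p,p')$ entry involves only monomials $K$ with $\deg K+\deg p'=\deg p$. Their rows have finite support, and they form a ring.

Write $X=\sum_{n\ge0}X_n$, where the entries of $X_n$ have total degree $n$ in the $K_{\pm i}$. The $p$th row of $X_n$ vanishes for $n$ beyond a bound depending only on $p$. Geometric series therefore show that
$$
G=\{X:X_0=1\},\qquad
G_\pm=\{X\in G:\text{$X-1$ has coefficients in $q^{\pm1}\ZZ[q^{\pm1}]$}\}
$$
are groups. Let $\bar X$ be obtained from $X$ by inverting $q$, and let $X^\circ$ be obtained by setting all $K_{-i}=0$. Both operations are ring homomorphisms.

Matrices act through $\diamond$ on columns $\mathbf v=(v_p)$ of elements of $U_q(\tilde\gg)$. We apply $\bar\cdot$, $\pi$ and $\iota$ to columns entrywise. Let $\mathbf u$ be the column with entries $u_p=\dd_{b_-,b_+}b_-b_+$. It is a basis of $U_q(\tilde\gg)$ over $\mathcal K$, and $\pi(\mathbf u)$ is a basis of $\mathcal H_q^+(\gg)$ over $\mathcal K_+$. By the definitions,
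\begin{equation}\label{eq:rules}
\overline{X\mathbf v}=\bar X\bar{\mathbf v},\qquad\pi(X\mathbf v)=X^\circ\pi(\mathbf v),\qquad\iota\pi(X\mathbf u)=X^\circ\mathbf u.
\end{equation}
Since $\bar u_p=\dd_{b_-,b_+}b_+b_-$, Proposition~\ref{prop:d} says that $\bar{\mathbf u}=T\mathbf u$ for some $T\in G$. In particular, the orbit $G\mathbf u$ is stable under $\bar\cdot$. The next statement is a form of Lusztig's Lemma \cite[24.2.1]{L}.

\begin{lemma}\label{lem:LL}
If $\mathbf m\in G\mathbf u$, then $G_-\mathbf m$ contains a $\bar\cdot$-invariant column.
\end{lemma}

\begin{proof}
For $\mathbf v\in G_-\mathbf m$ write $\bar{\mathbf v}=Y\mathbf v$ with $Y\in G$. Since $\mathbf v$ is a basis, $\bar YY=1$. Let $n\ge1$ and suppose that $Y_k=0$ for $0<k<n$. Then $Y_n+\bar Y_n=0$. Hence $Y_n=W-\bar W$, where $W$ consists of the terms of $Y_n$ with negative powers of $q$. Replacing $\mathbf v$ by $(1+W)\mathbf v$ replaces $Y$ by $(1+\bar W)Y(1+W)^{-1}$, whose components of degrees $1,\dots,n$ vanish.

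Start from $\mathbf m$ and do this for $n=1,2,\dots$. For each $p$, after finitely many steps the entry $v_p$ is $\bar\cdot$-invariant and no longer changes. The limit is the required column.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:circ}, \ref{thm:bullet} and~\ref{thm:one}}
The column of the elements $m_{b_-,b_+}$ is
$$
\mathbf m=\iota\pi(\bar{\mathbf u})=T^\circ\mathbf u.
$$
By Lemma~\ref{lem:LL}, there is $X\in G_-$ such that $\mathbf c=X\mathbf m$ is $\bar\cdot$-invariant. This is the existence assertion of Theorem~\ref{thm:one}.

Put $\mathbf h=\pi(\mathbf c)$. As $\pi$ commutes with $\bar\cdot$, the column $\mathbf h$ is $\bar\cdot$-invariant, and $\mathbf h=X^\circ\pi(\mathbf m)=X^\circ\,\overline{\pi(\mathbf u)}$. Applying $\bar\cdot$ we get
$$
\mathbf h=\overline{X^\circ}\,\pi(\mathbf u),\qquad\overline{X^\circ}\in G_+.
$$
So the entries of $\mathbf h$ satisfy the conditions of Theorem~\ref{thm:circ}.

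Next, \eqref{eq:rules} gives $\iota(\mathbf h)=\iota\pi(XT^\circ\mathbf u)=X^\circ\mathbf m$. Therefore
$$
\mathbf c=Z\,\iota(\mathbf h),\qquad Z=X(X^\circ)^{-1}\in G_-,\qquad Z^\circ=1.
$$
The last equality means that only monomials from $\mathbf K\setminus\mathbf K_+$ occur in $Z-1$. So the entries of $\mathbf c$ satisfy the conditions of Theorem~\ref{thm:bullet}.

All these matrices are invertible. Hence $\{K\diamond h_p:K\in\mathbf K_+\}$ and $\{K\diamond c_p:K\in\mathbf K\}$ are $\kk$-bases, which gives Corollary~\ref{cor:bases}. Their elements are $\bar\cdot$-invariant, so a $\bar\cdot$-invariant element has $\bar\cdot$-invariant coordinates in them.

It remains to prove uniqueness. The difference of two solutions in Theorem~\ref{thm:circ} has coordinates in $q\ZZ[q]$, because $\pi(\mathbf u)=(\overline{X^\circ})^{-1}\mathbf h$ and $G_+$ is a group. The difference of two solutions in Theorem~\ref{thm:bullet} or~\ref{thm:one} has coordinates in $q^{-1}\ZZ[q^{-1}]$, because $\iota(\mathbf h)=Z^{-1}\mathbf c$ and $\mathbf m=X^{-1}\mathbf c$. In each case the coordinates are also $\bar\cdot$-invariant, so they vanish.\qed

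\section{Denominators and proof of Theorem~\ref{thm:cyc}}\label{sec:cyc}

Nothing in this section is used in Section~\ref{sec:main}. Put $R_0=\bbA$ if $\gg$ is semisimple, and $R_0=\bbA[(1-q^n)^{-1}:n\ge1]$ otherwise. We deduce Theorem~\ref{thm:cyc} from the following inclusion.

\begin{proposition}\label{prop:lattice}
$L^\vee\subset R_0L$. In particular, $\la L^\vee,L^\vee\ra\subset R_0$.
\end{proposition}

In finite type this is the known integrality of the quasi-$R$-matrix (cf.\ \cite[24.1.6]{L}). We treat degrees $\beta$ with some $\alpha_i\cdot\beta>0$ by $\mathfrak{sl}_2$-theory. In the other degrees we use the square of the braided antipode, which plays the role of the Casimir operator in the argument of Gabber and Kac \cite{GK}.

Recall that $L$ is an algebra with $r(L)\subset L\otimes_\bbA L$ \cite[1.4.2]{L}. By duality, $L^\vee$ has the same two properties.

\subsection{Rank one operators}\label{subs:rank1}
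Fix $i\in I$. Write $\theta=\theta_i$, $v=q_i$ and $w(y)=\alpha_i\cdot|y|/d_i$. Divided powers and binomial coefficients are taken with respect to $v$. Let $\partial$ and $\partial'$ be the adjoints of left and right multiplication by $\theta$. They commute, and their divided powers preserve $L^\vee$. By \eqref{eq:form}, both send $\theta_j$ to $\delta_{ij}/(v-v^{-1})$, and
\begin{equation}\label{eq:leib}
\partial(yz)=\partial(y)z+v^{w(y)}y\,\partial(z),\qquad
\partial'(yz)=v^{w(z)}\partial'(y)z+y\,\partial'(z).
\end{equation}
Define linear operators on $\ff$ by $e(y)=\theta y-v^{-w(y)}y\theta$ and $f=-\partial'$. From the definition and \eqref{eq:leib} we get
\begin{equation}\label{eq:sl2}
e(yz)=e(y)z+v^{-w(y)}y\,e(z),\qquad(ef-fe)(y)=[w(y)]_v\,y,\qquad e(\ker\partial)\subset\ker\partial.
\end{equation}
The binomial formula
\begin{equation}\label{eq:binom}
\sum_{n=0}^a(-\zeta)^n\binom an_v=\prod_{k=0}^{a-1}(1-v^{a-1-2k}\zeta)
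\end{equation}
gives $e^{(n)}(y)=\sum_k(-1)^kv^{-k(w(y)+n-1)}\theta^{(n-k)}y\,\theta^{(k)}$. Hence $e^{(n)}$ preserves $L$, and the Serre relations read $e^{(1-a_{ij})}(\theta_j)=0$ for $j\ne i$.

Let $P$ be the graded space of elements of $\ker\partial$ killed by some power of $e$. The next lemma collects known ideas. For (a) and the module structure on $P$ compare \cite[38.1]{L} and \cite[Lemma~5.1]{H}; identities of the kind in (b) go back to Kashiwara \cite[\S6.1]{K}.

\begin{lemma}\label{lem:P}
\begin{enumerate}[\rm(a)]
\item $\ff=\sum_{n\ge0}\theta^nP$.
\item If $x\in P$ is homogeneous and $m=w(x)>0$, then $\sum_{n\ge0}(-1)^nv^{n(m-1)}e^{(n)}f^{(n)}(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:leib} and \eqref{eq:sl2}, $P$ is an $e$-stable subalgebra. It contains $\theta_j$ for $j\ne i$. Since $y\theta=v^{w(y)}(\theta y-e(y))$, the sum in (a) is a right ideal containing $1$. This proves (a).

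By \eqref{eq:sl2}, $[e^{n+1},f](y)$ is a multiple of $e^n(y)$ for homogeneous $y$. As $f$ commutes with $\partial$, it follows that $f$ preserves $P$. Both $e$ and $f$ are locally nilpotent on $P$. So $P$ is an integrable $U_v(\mathfrak{sl}_2)$-module with weights given by $w$, and hence a sum of finite-dimensional simple modules.

It suffices to check (b) for $x=f^{(b)}(y)$, where $y$ is a highest weight vector of weight $a+b$ and $m=a-b$. Then
$$
e^{(n)}f^{(n)}(x)=\binom an_v\binom{b+n}b_v\,x.
$$
As a function of $n$, the product $v^{n(m-1)}\binom{b+n}b_v$ is a linear combination of the functions $v^{nk}$ with $|k|\le m-1+b=a-1$ and $k\equiv a-1\pmod2$. For each such $k$, \eqref{eq:binom} vanishes at $\zeta=v^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lattice}}
Put $M=R_0L$. We show by induction on $\hgt\beta$ that every $x\in L^\vee\cap\ff_\beta$ lies in $M$. The case $\beta=0$ is clear, so let $\beta\ne0$.

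Suppose first that $\alpha_i\cdot\beta>0$ for some $i$, and use the notation of \S\ref{subs:rank1}. The element $\xi=(v-v^{-1})\theta$ lies in $L\cap L^\vee$. By Lemma~\ref{lem:P}(a), $x=\sum_{n=0}^N\xi^nx_n$ with $x_n\in P$ of degree $\beta-n\alpha_i$. For $y\in P$ we have $\partial(\xi^ny)=v^{n-1}[n]_v\,\xi^{n-1}y$. Hence $\partial^{(N)}(x)=v^{N(N-1)/2}x_N$, and so $x_N\in L^\vee$. Subtracting $\xi^Nx_N$ and repeating, we see that all $x_n$ lie in $L^\vee$.

For $n\ge1$, both $x_n$ and $f^{(n)}(x_0)$ are elements of $L^\vee$ of smaller height, so they lie in $M$. Since the $e^{(n)}$ preserve $M$, Lemma~\ref{lem:P}(b) gives $x_0\in M$. Thus $x\in M$.

Suppose now that $\alpha_i\cdot\beta\le0$ for all $i$. Then $\beta\cdot\beta\le0$, so $\gg$ is not semisimple and $\gamma(\beta)<0$. Define $S(y)=(-1)^{\hgt|y|}q^{\gamma(|y|)}y^*$. This operator preserves $M$, and $S(\theta_jz)=-q^{\alpha_j\cdot|z|}S(z)\theta_j$ by \eqref{eq:gamma}. Since
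\begin{equation}\label{eq:r}
r(\theta_jz)=\sum\big(\theta_jz_{(1)}\otimes z_{(2)}+q^{\alpha_j\cdot|z_{(1)}|}z_{(1)}\otimes\theta_jz_{(2)}\big),
\end{equation}
the sum $\sum S(y_{(1)})y_{(2)}$ vanishes for every $y=\theta_jz$, and hence for $y=x$. By induction, its terms other than $S(x)$ and $x$ lie in $M$. So $(S+1)x\in M$, and therefore
$$
(q^{2\gamma(\beta)}-1)x=(S-1)(S+1)x\in M.
$$
The scalar on the left is a unit of $R_0$, so $x\in M$.\qed

\subsection{Proof of Theorem~\ref{thm:cyc}}
We use the standard cross relation of the Drinfeld double (cf.\ \cite[3.1.6, 3.1.7]{L}), and include its proof in our normalization.

\begin{lemma}\label{lem:double}
For all $x,y\in\ff$,
$$
\sum\la x_{(2)},y_{(1)}\ra\,x_{(1)}^+K_+^{|x_{(2)}|}y_{(2)}^-=\sum\la x_{(1)},y_{(2)}\ra\,y_{(1)}^-K_-^{|x_{(1)}|}x_{(2)}^+.
$$
\end{lemma}

\begin{proof}
Call the two sides $D(x,y)$ and $D'(x,y)$. Both equal $y^-$ for $x=1$. For $x=\theta_i$, with $\partial$ and $\partial'$ as in \S\ref{subs:rank1}, the assertion is
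\begin{equation}\label{eq:base}
\theta_i^+y^-+K_{+i}(\partial y)^-=y^-\theta_i^++(\partial'y)^-K_{-i}.
\end{equation}
This holds for $y=\theta_j$ by \eqref{eq:rel}, and extends to products by \eqref{eq:leib}.

Coassociativity gives $r\partial=(\partial\otimes1)r$ and $(1\otimes\partial)r=(\partial'\otimes1)r$. Together with \eqref{eq:r}, these yield
\begin{align*}
D(\theta_iz,y)&=\theta_i^+D(z,y)+K_{+i}D(z,\partial y),\\
D'(\theta_iz,y)&=\sum\la z_{(1)},y_{(2)}\ra\big((\partial'y_{(1)})^-K_{-i}+y_{(1)}^-\theta_i^+\big)K_-^{|z_{(1)}|}z_{(2)}^+\\
&=\theta_i^+D'(z,y)+K_{+i}D'(z,\partial y),
\end{align*}
where the last step uses \eqref{eq:base}. So $D=D'$ by induction on the height of $|x|$.
\end{proof}

Apply the lemma to homogeneous $x,y\in L^\vee$, choosing all tensor factors in $L^\vee$. By Proposition~\ref{prop:lattice}, all the pairings lie in $R_0$. The left hand side is $x^+y^-$ plus an $R_0$-combination of terms $Kx_{(1)}^+y_{(2)}^-$ with $\hgt|x_{(1)}|<\hgt|x|$. Induction on $\hgt|x|$ now shows that \eqref{eq:reorder} holds with $R_0$ in place of~$R$.

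Let $\mathcal S_0=\bbA\cap R_0^\times$, so that $R_0=\mathcal S_0^{-1}\bbA$. This subset of $\mathcal S$ is closed under products, under $\bar\cdot$, and under passing to divisors. The proof of Proposition~\ref{prop:d} used only these properties and \eqref{eq:reorder}. It therefore gives $\dd_{b_-,b_+}\in\mathcal S_0$.

Every element of $\mathcal S_0$ is $\pm q^n$ times a product of cyclotomic polynomials, and $\mathcal S_0=\pm q^\ZZ$ for semisimple~$\gg$. As $\dd_{b_-,b_+}$ is a monic polynomial in $q+q^{-1}$, both assertions follow.\qed

\end{document}
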